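# Global branches for asymptotically linear Schrödinger equations: the full spectral interval and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genoud constructed a connected set of positive solutions of $\Delta u+f(x,u)u=\lambda u$ on $\mathbb R^N$ bifurcating from infinity. His construction stops at or above the essential spectrum of the linearization at infinity. For two classes of self-focusing nonlinearities with no symmetry, we obtain a branch over the whole interval between the spectral tops of the linearizations at zero and at infinity. A counterexample shows that this fails without a geometric hypothesis. For an arbitrary bounded Carathéodory function $f$ with a limit as $s\to\infty$, we prove global bifurcation from infinity above an explicit threshold. The threshold is sharp for asymptotically autonomous equations.

## 1. Introduction

We study
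$$\Delta u+f(x,u)u=\lambda u,\qquad u>0,\quad u\in H^1(\mathbb R^N),\quad N\ge1. \tag{1}$$
Our only standing hypothesis is the following.

**(H)** $f:\mathbb R^N\times[0,\infty]\to[-K,K]$ is measurable in $x$ and continuous in $s\in[0,\infty]$.

Put $f_0=f(\cdot,0)$ and $f_\infty=f(\cdot,\infty)$. For bounded $V$, let $E(V)$ and $E_{\rm ess}(V)$ be the suprema of the spectrum and the essential spectrum of $\Delta+V$ in $L^2$. Set
$$\lambda_0=E(f_0),\qquad \lambda_\infty=E(f_\infty),\qquad \lambda_*=\limsup_{|x|\to\infty}f_\infty(x)\ \ge E_{\rm ess}(f_\infty).$$
Let $\mathcal P$ be the set of solutions $(\lambda,u)$ of (1). A *branch* is a subset of $\mathcal P$ that is connected in $\mathbb R\times W^{2,p}(\mathbb R^N)$ for every $p\in(1,\infty)$. Negative solutions are treated by replacing $f(x,s)$ with $f(x,-s)$.

### Previous results

Genoud [9, Theorem 1], building on Stuart and Zhou [18], obtains a connected set of positive solutions with $\lambda$-projection $(\lambda_*,\lambda_\infty)$ that bifurcates from infinity at $\lambda_\infty$. His hypotheses (f1)–(f6) are:

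- $f$ is bounded, continuous, and $C^1$ in $s$;
- $\partial_sf$ is bounded in $x$ and equicontinuous in $s$;
- the limits $f_0$ and $f_\infty$ are attained uniformly in $x$;
- $0\le f\le f_\infty$ and $\sup f_0<\lambda_*<\lambda_\infty$.

He points out that his method cannot cover the full interval $(\lambda_0,\lambda_\infty)$. For constant $f_0$, he expects bifurcation from the essential spectrum at $u=0$.

Stuart [17] and Kryszewski and Szulkin [15, Theorem 1.3] do not need $f\le f_\infty$. At the principal eigenvalue, the latter theorem gives a continuum bifurcating from infinity if
$$\operatorname{Lip}_s\big((f-f_\infty)s\big)<\lambda_\infty-E_{\rm ess}(f_\infty). \tag{2}$$
These papers also treat higher eigenvalues and inhomogeneous terms, which we do not. They show by example that bifurcation can fail without (2). See [8, 16] for related work, and [7] for recent existence results under a condition of the same type as (2).

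Branches over the full interval are known for $N=1$ when $f$ is even in $x$ and monotone in $|x|$ and $s$ [10, 12]. Global branches for autonomous equations are studied in [14]. Variational methods, for example [6, 13], give solutions at fixed $\lambda$ but no connectedness. I know of no earlier full-interval branch without symmetry.

### The full interval

We use a self-focusing hypothesis.

**(F)** $f(x,\cdot)\in C^1(0,\infty)$. The function $\partial_s(sf)$ is bounded and tends to $f_0(x)$ as $s\to0$, uniformly in $x$. There is $R>0$ such that, for every $\delta\in(0,1)$,
$$\inf\{\partial_sf(x,s):|x|\ge R,\ \delta\le s\le1/\delta\}>0.$$

We combine it with either a reflection condition or a long-range condition. All three conditions persist when $R$ increases, so we use a single $R$.

**(R)** There are unit vectors $e_1,\dots,e_J$ such that $P=\{x:x\cdot e_j\le R\text{ for all }j\}$ is bounded and
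$$f\big(x-2(x\cdot e_j-t)e_j,\,s\big)\ge f(x,s)\qquad\text{whenever }x\cdot e_j>t\ge R,\ s>0.$$

**(L)** There are $\alpha\in(0,2)$, $\theta,\gamma\in(0,1)$, $C_0>0$ and a nondecreasing function $\ell:(0,\infty)\to(0,\infty)$ such that, for $|x|\ge R$ and $0<s<\infty$, $f$ is $C^1$ in $x$ and
$$\frac{x}{|x|}\cdot\nabla_xf+\theta|\nabla_xf|\le-\ell(s)|x|^{-1-\alpha},\qquad f_\infty-f\le C_0s^{-\gamma}.$$

**Theorem 1.** *Assume (F), either (R) or (L), and $\lambda_0<\lambda_\infty$. Then there is a branch $\mathcal S$ whose $\lambda$-projection is exactly $(\lambda_0,\lambda_\infty)$. Moreover:*

*(a) If $f\le f_\infty$, then (1) has no solution with $\lambda\ge\lambda_\infty$, and $u\to\infty$ locally uniformly as $\lambda\to\lambda_\infty$ on $\mathcal S$.*

*(b) If $f\ge f_0$, then (1) has no solution with $\lambda<\lambda_0$. If also $\lambda_0>E_{\rm ess}(f_0)$, then $u\to0$ in every $W^{2,p}$ as $\lambda\to\lambda_0$ on $\mathcal S$.*

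*(c) Let $f_0$ be constant and $f\ge f_0$. If $N\ge3$, assume also that $f-f_0\ge cs^{2/(N-2)}$ for $|x|\ge R$ and $s\le1$, with $c>0$. Then $\|u\|_\infty\to0$ as $\lambda\to\lambda_0$ on $\mathcal S$.*

Neither endpoint has to be an eigenvalue. In particular, Genoud's condition $\lambda_\infty>\lambda_*$ is not needed.

**Example.** Let $f=V(x)+Q(x)s^2/(1+s^2)$, with $V,Q$ bounded and measurable and $\inf Q>0$. Theorem 1 applies in each of the following cases.

- Each of $V,Q$ is a constant plus an arbitrary nonnegative compactly supported function. One may add finitely many radially nonincreasing functions with arbitrary centres. Here (R) holds.
- For large $|x|$, $V$ is constant and $Q=Q_*+\omega(x/|x|)|x|^{-\alpha}$, where $0<\alpha<2$ and $\omega>0$ is any $C^1$ function on the sphere. Here (L) holds, with no further restriction on compact sets.

For $V=0$, [9] covers at most $(\lim Q,\lambda_\infty)$, which may be empty. Theorem 1 covers $(0,\lambda_\infty)$, and for $N\le3$ the amplitude runs from $0$ to $\infty$ along the branch.

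### General nonlinearities

For bounded continuous $h:[0,\infty)\to\mathbb R$, put
$$m(h)=\sup_{s>0}\frac2{s^2}\int_0^sh(t)t\,dt.$$
The inequality $\lambda<m(h)$ is the Berestycki–Lions condition [2]. Call $h$ a *majorant* if, for some $\rho$, $f(x,s)\le h(s)$ for all $|x|\ge\rho$ and $s\ge0$. Define
$$\Lambda=\min\Big\{E_{\rm ess}\big(\sup_sf(\cdot,s)\big),\ \inf_{h\text{ majorant}}m(h)\Big\}.$$

**Theorem 2.** *Assume only (H).*

*(i) Let $\Lambda\le a<\lambda_\infty$. There is a branch $\mathcal S\subset\{\lambda>a\}$ containing a sequence with*
$$\lambda_n\to\lambda_\infty,\qquad u_n(0)\to\infty,\qquad u_n/u_n(0)\to\varphi_\infty\ \text{ in every }W^{2,p}, \tag{3}$$
*where $\varphi_\infty>0$ is an eigenfunction of $\Delta+f_\infty$. Either $\inf_{\mathcal S}\lambda=a$, or $\lambda_0>a$ and $(\lambda_0,0)\in\overline{\mathcal S}$.*

*(ii) Every sequence in $\mathcal P$ with $\lambda_n\to\lambda>\Lambda$ has a subsequence that either satisfies (3) or converges, in every $\mathbb R\times W^{2,p}$, to a point of $\mathcal P\cup\{(\lambda_0,0)\}$.*

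Under Genoud's hypotheses, $\Lambda\le E_{\rm ess}(f_\infty)\le\lambda_*$ and $\lambda_0<\lambda_*$, and every solution has $\lambda<\lambda_\infty$. Taking $a=\lambda_*$ therefore gives a branch over his interval, and (ii) gives his blow-up criterion for $\lambda>\lambda_*$. Taking $a=\Lambda$ gives a larger interval whenever $\Lambda<\lambda_*$.

Condition (2) also implies $\Lambda<\lambda_\infty$, because $f-f_\infty$ is bounded by the Lipschitz constant in (2). Our condition is much weaker. For example, let $f=V(x)+h(s)$, where $V\to0$ at infinity, $E(V)>0$, and $h\ge0$ is continuous and supported in $[1,2]$. Then $4\|h\|_{L^1}<E(V)$ suffices, however tall or rough $h$ is.

**Theorem 3.**

*(a) Suppose $f(x,s)\to h(s)$ as $|x|\to\infty$, uniformly in $s$. Then $\Lambda=m(h)$, and for each $\mu<\Lambda$ the solutions of (1) with $\lambda\le\mu$ are bounded in $L^\infty$. Thus positive solutions bifurcate from infinity in $L^\infty$ at $\lambda_\infty$ if $\lambda_\infty>m(h)$, and do not if $\lambda_\infty<m(h)$.*

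*(b) For each $\varepsilon\in(0,1)$ there is $f$ satisfying (F) and Genoud's (f1)–(f6), with $\lambda_0=0$ and $\lambda_*=1$, such that (1) has no solution with $\lambda\le1-\varepsilon$.*

Part (a) makes no claim when $\lambda_\infty=m(h)$.

### Method

We compactify the amplitude $u(0)$ and construct a continuum of positive solutions that need not decay. Everything then reduces to one uniform decay estimate. Truncation followed by a limit is also used in [9, 18], with a different truncation. We also use Agmon's weighted estimates, Serrin's sweeping principle, and moving planes [3, 11]. The first inequality in (L) is modelled on a condition of Cerami, Devillanova and Solimini [5]. The main new argument is in Section 7, where planes are moved in a small cap with an exponentially small corrector.

## 2. Preliminaries

Fix a smooth function $\chi$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and is strictly increasing in between. Put
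$$f^k(x,s)=f(x,s)-(2K+2)\chi(|x|-k).$$
We only use integers $k$ for which the first Dirichlet eigenvalue of the ball $B_k$ is at most $1$. Let $\mathcal P_k$ be the solution set of (1) with $f^k$ in place of $f$.

All solutions below lie in $W^{2,p}_{\rm loc}$ for every $p<\infty$, and hence in $C^1$. We use five standard facts.

**(B1)** If $w>0$ and $-\Delta w\ge qw$ in $\Omega$, with $q$ bounded, then testing with $\phi^2/w$ and using density gives
$$\int|\nabla\phi|^2\ge\int q\phi^2\qquad(\phi\in H^1_0(\Omega)).$$
In particular, $\operatorname{ess\,inf}_Bq\le C_N\rho^{-2}$ on every ball $B\subset\Omega$ of radius $\rho$.

It follows that a positive solution of $\Delta v+Vv=\lambda v$ on $\mathbb R^N$ has $\lambda\ge E(V)$. If $v\in L^2$, then $v\in H^2$, $\lambda=E(V)$, and $v$ is unique up to a factor. Such an eigenfunction exists when $E(V)>E_{\rm ess}(V)$. In particular, $\lambda\in[-K-1,K]$ on $\mathcal P$ and on each $\mathcal P_k$.

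**(B2)** By Harnack's inequality and interior estimates, there is $H=H(N,K)>0$ such that $|\nabla v|\le Hv$ whenever $v>0$ and $|\Delta v|\le(4K+2)v$ on $\mathbb R^N$. Hence $v(x)\le e^{H|x-y|}v(y)$. This applies to all our solutions, and shows that those in $L^2$ tend to zero at infinity.

**(B3)** Suppose $u>0$, $u\to0$ at infinity, and $\Delta u\ge\beta^2u$ for $|x|>\rho$. The maximum principle gives $u(x)\le e^{-\beta(|x|-\rho)}\max_{\partial B_\rho}u$ there.

**(B4)** If $\mu>E_{\rm ess}(V)$, there are $\kappa,\rho,C>0$ with
$$\int|\nabla\phi|^2+(\mu-V)\phi^2\ \ge\ \kappa\int\phi^2-C\int_{B_\rho}\phi^2\qquad(\phi\in H^1).$$
Indeed, for small $\kappa$, the spectral theorem bounds the left side below by $2\kappa\|\phi\|_2^2-C\sum_i\langle\phi,\psi_i\rangle^2$, with finitely many eigenfunctions $\psi_i$. Choose $\rho$ so that their $L^2$ tails are small.

**(B5)** For $(\lambda,u)\in\mathcal P_k$ and bounded Lipschitz $\eta$, testing with $\eta^2u$ gives
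$$\int|\nabla(\eta u)|^2+(\lambda-f^k(x,u))\eta^2u^2=\int|\nabla\eta|^2u^2. \tag{4}$$
The same holds on $\mathcal P$ with $f$ in place of $f^k$. Suppose that
$$\int\eta^2u^2\le C_1\int|\nabla\eta|^2u^2\quad\text{for all such }\eta\text{ vanishing on }B_\rho. \tag{5}$$
Then, with $C,\beta>0$ depending only on $N,H,C_1,\rho$,
$$u(x)\le C\,u(0)\,e^{-\beta|x|}. \tag{E}$$
To see this, let $I(t)=\int_{|x|>t}u^2$ and take $\eta=\min\{1,(|x|-t)_+\}$ with $t\ge\rho$. Then $I(t+1)\le C_1(I(t)-I(t+1))$. So $I$ decays geometrically, and $I(\rho)\le(1+C_1)\int_{B_{\rho+1}}u^2\le Cu(0)^2$. Finally, (B2) gives $u(x)^2\le C\int_{B(x,1)}u^2$.

## 3. A continuum with compactified amplitude

Let $\mathcal V$ be the set of positive functions with $v(0)=1$ and $v(x)\le e^{H|x-y|}v(y)$ for all $x,y$. It is convex, and it is compact and metrizable under locally uniform convergence. On the compact space
$$Z=[-K-1,K]\times[0,\infty]\times\mathcal V$$
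consider the equation
$$\Delta v+f(x,\tau v)v=\lambda v. \tag{6}$$
By dominated convergence, its solutions $(\lambda,\tau,v)$ form a closed set. We also have:

**(C)** If solutions of (6) converge in $Z$ and satisfy $v_n\le Ce^{-\beta|x|}$, then $v_n$ converges in every $W^{2,p}$, because $(1-\Delta)v_n$ converges in $L^p$.

**Lemma 4.** *There is a compact connected set $\Gamma\subset Z$ of solutions of (6) containing points of the forms $(\lambda_0,0,v)$ and $(\lambda_\infty,\infty,v)$. Each point of $\Gamma$ is a limit of points $(\lambda_n,u_n(0),u_n/u_n(0))$ with $(\lambda_n,u_n)\in\bigcup_k\mathcal P_k$.*

*Proof.* Fix $k$. The set
$$\mathcal V_k=\{v\in\mathcal V:v(x)\le e^{(H+1)(k+1)-|x|}\}$$
is compact and convex in $C_0(\mathbb R^N)$. For $(\tau,v)\in[0,\infty]\times\mathcal V$, the potential $q=f^k(x,\tau v)$ has $E(q)\ge-K-1$, while $q\le-K-2$ outside $B_{k+1}$. So $E(q)$ has a unique positive eigenfunction $T_k(\tau,v)$ with value $1$ at the origin. By (B2) and (B3), it lies in $\mathcal V_k$.

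This eigenpair depends continuously on $(\tau,v)$. Indeed, along a convergent sequence the potentials converge pointwise and boundedly. Every subsequential limit of the eigenpairs is then a positive $L^2$ eigenpair of the limit potential, and (B1) identifies it.

Browder's theorem [4] says that the fixed points of a continuous family of self-maps of a compact convex set, parametrized by a compact interval, contain a continuum meeting both ends of the interval. Apply it to $T_k$ on $\mathcal V_k$ and adjoin the eigenvalue. This gives a continuum $\Gamma_k\subset Z$ of solutions of (6) with $f^k$ in place of $f$.

It has exactly one point with $\tau=0$ and one with $\tau=\infty$. Its other points are therefore dense in it, and they satisfy $(\lambda,\tau v)\in\mathcal P_k$. The eigenvalues at the two ends tend to $\lambda_0$ and $\lambda_\infty$ as $k\to\infty$, since $f^k\le f$ and $C_c^\infty$ is dense in $H^1$.

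A subsequence of $\Gamma_k$ converges in the Hausdorff metric to a continuum $\Gamma$. Its points solve (6) by dominated convergence. ∎

We shall also use the following form of Whyburn's lemma [1, Proposition 5]; see also [15].

**(W)** If $A,B$ are disjoint nonempty closed subsets of a continuum $\Gamma$, there is a connected set $D\subset\Gamma\setminus(A\cup B)$ whose closure meets both $A$ and $B$.

## 4. Proofs of Theorems 1 and 2

The next two estimates are proved in Sections 5–7.

**Proposition 5.** *For $\mu>\Lambda$, (E) holds with uniform constants for all $(\lambda,u)\in\mathcal P\cup\bigcup_k\mathcal P_k$ with $\lambda\ge\mu$.*

**Proposition 6.** *Assume (F) and either (R) or (L). For $\mu>E_{\rm ess}(f_0)$ and $M>0$, (E) holds with uniform constants for all $(\lambda,u)\in\bigcup_k\mathcal P_k$ with $\lambda\ge\mu$ and $u(0)\le M$.*

**Proof of Theorem 2.** Let $U=\Gamma\cap\{\lambda>a\}$. By Lemma 4 and Proposition 5, $v$ decays exponentially on $U$, with locally uniform constants. By (C), $v$ is a continuous $W^{2,p}$-valued function on $U$.

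By (B1), the only point of $U$ with $\tau=\infty$ is $z_\infty=(\lambda_\infty,\infty,\varphi_\infty)$, and any point of $U$ with $\tau=0$ has $\lambda=\lambda_0$. Apply (W) with
$$A=\{z_\infty\},\qquad B=\Gamma\cap\big(\{\lambda\le a\}\cup\{\tau=0\}\big).$$
Then $\mathcal S=\{(\lambda,\tau v):(\lambda,\tau,v)\in D\}$ satisfies (i).

For (ii), extract a subsequence along which $(\lambda_n,u_n(0),u_n/u_n(0))$ converges in $Z$. By Proposition 5, (C) and (B1), the cases $\tau=\infty$, $0<\tau<\infty$ and $\tau=0$ give the stated alternatives. ∎

**Proof of Theorem 1.** Now let $U=\Gamma\cap\{\lambda>E_{\rm ess}(f_0),\ \tau<\infty\}$. By Lemma 4, Proposition 6 and (C), $v$ is a continuous $W^{2,p}$-valued function on $U$.

By (B1), points of $\Gamma$ with $\tau=\infty$ have $\lambda\ge\lambda_\infty$, and points of $U$ with $\tau=0$ have $\lambda=\lambda_0$. Hence every point of $\Gamma$ with $\lambda_0<\lambda<\lambda_\infty$ lies in $U$ and has $0<\tau<\infty$. Apply (W) with $A=\Gamma\cap\{\lambda\ge\lambda_\infty\}$ and $B=\Gamma\cap\{\lambda\le\lambda_0\}$. The image $\mathcal S$ of $D$ under $(\lambda,\tau,v)\mapsto(\lambda,\tau v)$ is the required branch.

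(a) By (F), $f(x,u)<f_\infty(x)$ for $|x|\ge R$. Testing (1) with $u$ therefore gives $\lambda<\lambda_\infty$ on $\mathcal P$. So every point of $\Gamma$ with $\lambda=\lambda_\infty$ has $\tau=\infty$. By compactness, $u(0)\to\infty$ as $\lambda\to\lambda_\infty$ on $\mathcal S$. Now use (B2).

(b) On $\mathcal P$ we have $\lambda=E(f(\cdot,u))\ge\lambda_0$. If $\lambda_0>E_{\rm ess}(f_0)$, use the positive eigenfunction of $\Delta+f_0$ as a test function. Since $f(x,u)>f_0(x)$ for $|x|\ge R$, the inequality is strict. Points of $\Gamma$ with $\lambda=\lambda_0$ lie in $U$, so they must have $\tau=0$. The claim follows from compactness and continuity on $U$.

(c) The function $\pi(s)=\inf_{|x|\ge R}f(x,s)-f_0$ is positive, continuous and nondecreasing on $(0,\infty)$. If the claim fails, there are solutions with $\lambda_n\to\lambda_0=f_0$ and points $x_n$ with $u_n(x_n)=\delta>0$. By (B2), a subsequence of $u_n(\cdot+x_n)$ converges to a positive superharmonic function $w$ with $-\Delta w\ge\pi(w)w$ outside a ball.

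For $N\le2$ this is impossible, because $w$ must be constant. For $N\ge3$ we use the classical Liouville argument. For large $|x|$, superharmonicity gives $w\ge c|x|^{2-N}$, so $-\Delta w\ge c|x|^{-N}$. Comparison with the Newtonian potential gives $w\ge c|x|^{2-N}\log|x|$. Thus $|x|^2\pi(w(x))\to\infty$. This contradicts (B1) on the balls $B(x,|x|/2)$. ∎

## 5. Proof of Proposition 5

If $\mu>E_{\rm ess}(V)$ for $V=\sup_sf(\cdot,s)$, then (B4) and (4) give (5), and hence (E).

Otherwise there is a majorant $h$, valid for $|x|\ge\rho>0$, and a number $\nu$ with $m(h)<\nu<\mu$. Put $\beta^2=\nu-m(h)$ and
$$W(s)=\nu s^2-2\int_0^sh(t)t\,dt,\qquad\text{so that}\qquad\beta^2s^2\le W(s)\le Cs^2.$$
The solution of $w'=-\sqrt{W(w)}$, $w(0)=1$, is a decreasing $C^2$ bijection from $\mathbb R$ to $(0,\infty)$. It satisfies $w''=(\nu-h(w))w$. For $w_t(x)=w(|x|-t)$ and $|x|>\rho$, we therefore have
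$$\Delta w_t\le(\nu-h(w_t))w_t,\qquad\Delta u\ge(\mu-h(u))u. \tag{7}$$

Choose $t_0$ with $w(\rho-t_0)=\max_{\partial B_\rho}u$. We claim that $u\le w_{t_0}$ outside $B_\rho$.

Since $h(0)\le m(h)<\nu$, we can pick $b>0$ with $0<\nu-h(0)<b^2<\mu-h(0)$. By (B3), $u=O(e^{-b|x|})$, whereas $-w'/w\to\sqrt{\nu-h(0)}$ at $+\infty$. So the set $\{|x|\ge\rho:u>w_{t_0}\}$ is bounded.

If it is nonempty, there is a least $t>t_0$ with $u\le w_t$ outside $B_\rho$, and equality holds at some $x_0$ with $|x_0|>\rho$. By (7) and continuity of $h$, $\Delta(u-w_t)>0$ almost everywhere near $x_0$. This contradicts the strong maximum principle and proves the claim.

Since $w'\le-\beta w$, the claim and (B2) give (E). ∎

## 6. Proof of Proposition 6 under (R)

In this section and the next, write $g(x,s)=(f^k(x,s)-\lambda)s$, so that $-\Delta u=g(x,u)$. By (F), $|\partial_sg|\le L$ with $L$ independent of $k$ and $\lambda$.

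Take $\kappa,\rho$ from (B4) for $V=f_0$. Choose $\delta>0$ such that $\partial_s(sf)\le f_0+\kappa/2$ for $s\le\delta$. Then also $f\le f_0+\kappa/2$ for $s\le\delta$.

**Step 1: monotonicity.** Fix $e=e_j$ and $t\ge R$. Let $\Pi_t=\{x\cdot e>t\}$, let $x^t$ be the reflection of $x$ in $\partial\Pi_t$, and put $u^t(x)=u(x^t)$.

In $\Pi_t$ we have $|x^t|<|x|$, so (R) gives $g(x^t,s)\ge g(x,s)$. The cutoff makes this strict near the point with $x^t=-(k+\frac12)e$. Hence
$$-\Delta(u^t-u)\ge b\,(u^t-u)\quad\text{in }\Pi_t,$$
with strict inequality on an open set. Here $b(x)$ is the average of $\partial_sg(x,\cdot)$ between $u(x)$ and $u^t(x)$. By the strong maximum principle, $u^t\ge u$ in $\Pi_t$ implies $u^t>u$ there.

Let $w=(u-u^t)_+\mathbf 1_{\Pi_t}$. Testing gives $\int|\nabla w|^2\le\int bw^2$. Take a ball $B\supset B_\rho\cup\{u\ge\delta\}$. On $\{w>0\}\setminus B$ we have $b\le f_0-\mu+\kappa/2$. So (B4) and Sobolev's inequality give, for some $p>2$,
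$$\|w\|_{H^1}^2\le C\int_Bw^2\le C\,|B\cap\{w>0\}|^{1-2/p}\,\|w\|_{H^1}^2.$$
Thus $w=0$ whenever $|B\cap\{w>0\}|$ is small enough.

This holds for large $t$. It also holds for all $t$ near any value at which $u^t>u$ in $\Pi_t$. The set of $t\ge R$ with $u^t\ge u$ in $\Pi_t$ is therefore nonempty, open and closed, so it equals $[R,\infty)$.

Consequently $u$ is strictly decreasing in the direction $e_j$ on $\{x\cdot e_j>R\}$, for every $j$. Its maximum is attained in $P$, so (B2) gives $\|u\|_\infty\le CM$.

**Step 2: stability in a half-space.** For $t>0$, the function $z=u-u(\cdot+te)$ is positive in $\Pi_R$. Since $g$ is nonincreasing in the direction $e$ there,
$$-\Delta z\ge g(x,u(x))-g(x,u(x+te)).$$
Apply (B1) and let $t\to0$. By dominated convergence,
$$\int|\nabla\phi|^2\ge\int\partial_sg(x,u)\phi^2\qquad(\phi\in H_0^1(\Pi_R)).$$
Take $\phi=\eta u$, where $\eta$ vanishes on $B_\rho$ and outside $\Pi_R$. Using (4), we get
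$$\int u\,\partial_sf(x,u)\,\eta^2u^2\le\int|\nabla\eta|^2u^2.$$
By (F) and the bound on $\|u\|_\infty$, it follows that $\int_{\{u\ge\delta\}}\eta^2u^2\le C\int|\nabla\eta|^2u^2$. On the other hand, (B4) and (4) give
$$\kappa\int\eta^2u^2\le\int|\nabla\eta|^2u^2+\frac\kappa2\int\eta^2u^2+2K\int_{\{u\ge\delta\}}\eta^2u^2.$$
Together, these prove the inequality in (5) for such $\eta$, with a uniform constant.

**Step 3: patching.** Since $P$ is bounded, the hemispheres $\{\omega\cdot e_j>0\}$ cover the unit sphere. Choose smooth $\zeta_j$ compactly supported in them with $\sum\zeta_j^2=1$, and extend them homogeneously of degree zero. If $\eta$ vanishes on a sufficiently large ball $B_{\rho'}$, Step 2 applies to each $\zeta_j\eta$. Summing gives
$$\int\eta^2u^2\le C\int|\nabla\eta|^2u^2+\frac{C}{\rho'^2}\int\eta^2u^2.$$
For large $\rho'$ the last term is absorbed. This gives (5), and hence (E). ∎

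## 7. Proof of Proposition 6 under (L)

All constants in this section are independent of $k$, $\lambda$ and $u$. The functions $f^k$ satisfy (L) with the same constants as $f$, because the added term is radial and nonincreasing.

**Geometry.** Put $\sigma=\theta^2/16$. For $r\ge2R$ and a unit vector $\omega$, consider the convex set
$$Q(r,\omega)=\{x:x\cdot\omega>(1-6\sigma)r,\ |x|<(1+2\sigma)r\}.$$
On this set, $r/2\le|x|\le2r$ and $|\omega-x/|x||^2\le16\sigma=\theta^2$. Hence (L) gives
$$f^k(x',s)-f^k(x,s)\ge\ell(s)(2r)^{-1-\alpha}|x-x'| \tag{8}$$
whenever $x,x'\in Q(r,\omega)$ and $x-x'$ is a nonnegative multiple of $\omega$.

Given $z=re$ with $|e|=1$, write $x'\prec_zx$ if $x,x'\in B(z,\sigma r)$ and $x-x'$ is a nonnegative multiple of a unit vector $\omega$ with $|\omega-e|\le\sigma$. For such $\omega$,
$$B(z,\sigma r)\subset\{x\cdot\omega>(1-2\sigma)r,\ |x|<(1+2\sigma)r\}\subset Q(r,\omega). \tag{9}$$
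So (8) holds whenever $x'\prec_zx$. The condition on the direction is satisfied if $x-x'=t(e+\zeta)$ with $t>0$ and $|\zeta|\le\sigma/2$.

**Reduction.** Letting $s\to0$ in (8) shows that $f_0\ge f_0(z)$ on $B\big((1-\frac\sigma2)z,\frac{\sigma^2}4|z|\big)$. Test (B4) with the first Dirichlet eigenfunction of this ball and let $|z|\to\infty$. This gives $\limsup_{|x|\to\infty}f_0<\mu$.

By (F), there are therefore $\delta,\beta>0$ and $R_1\ge R$ with
$$\partial_sg(x,s)\le-\beta^2\qquad(|x|\ge R_1,\ 0<s\le\delta). \tag{10}$$
By (B2) and (B3), it suffices to bound
$$r=\max\{|x|:u(x)\ge\delta\}$$
uniformly whenever this set is nonempty.

Assume that $r$ is large, and choose $z=re$ with $|e|=1$ and $u(z)=\delta$. By (B3),
$$u(x)\le\delta e^{-\beta(|x|-r)}\qquad(|x|\ge r). \tag{11}$$
We shall prove incompatible lower and upper bounds for $A=\|u\|_\infty$. Write $q(x)=f^k(x,u(x))-\lambda$, so that $-\Delta u=qu$. The function $q$ is continuous for $|x|>R$.

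**Step 1: moving planes with a corrector.** Set $\varepsilon=2H\delta e^{-2\beta\sigma r}$. Fix a unit vector $\omega$. For $(1-2\sigma)r\le t<(1+2\sigma)r$, define
$$\Omega_t=\{x\cdot\omega>t,\ |x|<(1+2\sigma)r\},\qquad y=x\cdot\omega-t,\qquad x^t=x-2y\omega,$$
$$U_t(x)=u(x^t)+\varepsilon y.$$
For $x\in\Omega_t$ we have $0<y<r$ and $x,x^t\in Q(r,\omega)$. We claim that, for large $r$,
$$-\Delta U_t=g(x^t,u(x^t))\ge g(x,U_t)\quad\text{in }\Omega_t. \tag{12}$$

If $u(x^t)\ge\delta/2$, then (8) gives
$$g(x^t,u(x^t))-g(x,u(x^t))\ge\delta\,\ell(\delta/2)(2r)^{-1-\alpha}y\ge L\varepsilon y,$$
and (12) follows from $|\partial_sg|\le L$. If $u(x^t)<\delta/2$, then $U_t(x)\le\delta$. In that case (8) and (10) give $g(x^t,u(x^t))\ge g(x,u(x^t))\ge g(x,U_t)$. This proves (12).

On the flat part of $\partial\Omega_t$ we have $U_t=u$. On the rest of the boundary, (B2) and (11) give
$$u(x)-u(x^t)\le(1-e^{-2Hy})u(x)<2Hy\,u(x)\le\varepsilon y,$$
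so $U_t>u$ there.

By (12), $w_t=U_t-u$ satisfies $-\Delta w_t\ge b\,w_t$ with $|b|\le L$. We now use the maximum principle in domains of small measure, as in [3]. It gives $w_t\ge0$ for $t$ near $(1+2\sigma)r$.

Whenever $w_t\ge0$, the strong maximum principle gives $w_t>0$ in $\Omega_t$. For $t'$ near $t$, the function $w_{t'}$ is then positive on a compact set whose complement in $\Omega_{t'}$ has small measure. Hence $w_{t'}\ge0$. The condition $w_t\ge0$ is also closed in $t$, so it holds throughout the stated range.

Differentiating at the flat boundary gives $\partial_\omega u\le\varepsilon/2$ in $\Omega_{(1-2\sigma)r}$. By (9),
$$u(x')\ge u(x)-\varepsilon r\qquad\text{whenever }x'\prec_zx. \tag{13}$$

**Step 2: a lower bound for $A$.** Put $d=\sigma r/4$, $z_j=z-jde$ and $B^j=B(z_j,\sigma d/2)$. Every point $x$ of $B^1\cup\{z_2\}\cup B^3$ satisfies $x\prec_zz$. By (13), $u\ge\delta/2$ on this set.

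For $x_1\in B^1$ and $x_3\in B^3$ we have $x_3\prec_zz_2\prec_zx_1$, and consecutive points are at least $d/2$ apart. Also $0\le\partial_sf\le C$ for $|x|\ge R$ and $s\ge\delta/2$. By (8) and (13), both $q(x_3)-q(z_2)$ and $q(z_2)-q(x_1)$ are therefore at least
$$\ell(\delta/2)(2r)^{-1-\alpha}\frac d2-C\varepsilon r\ \ge\ c_1r^{-\alpha}$$
for large $r$, where $c_1>0$.

If $q(z_2)\ge0$, then $q\ge c_1r^{-\alpha}$ on $B^3$. This contradicts (B1) for large $r$, since $\alpha<2$. Hence $q(z_2)<0$, and $\Delta u\ge c_1r^{-\alpha}u$ on $B^1$.

Compare $u$ on $B^1$ with a multiple of
$$\Phi(x)=\sum_{i=1}^N\cosh\big(\sqrt{c_1}\,r^{-\alpha/2}(x-z_1)_i\big).$$
This function satisfies $\Delta\Phi=c_1r^{-\alpha}\Phi$ and $\Phi(z_1)=N$. On $\partial B^1$ it is at least $\frac12\exp(c_2r^{1-\alpha/2})$, with $c_2>0$. Since $u\le A$ and $u(z_1)\ge\delta/2$, the maximum principle yields
$$A\ge\frac{\delta}{4N}\exp\big(c_2r^{1-\alpha/2}\big). \tag{14}$$

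**Step 3: an upper bound for $A$.** Let $u(\xi)=A$ and $\rho=|\xi|$, so that $\rho\le r$. If $\rho$ is below a fixed constant, then (B2) gives $A\le CM$. So assume that $\rho$ is large.

At the maximum we have $q(\xi)\ge0$, that is, $f^k(\xi,A)\ge\lambda$. For $|x|\ge R$, (F) and (L) give $f(x,u)\ge f(x,A)-C_0u^{-\gamma}$. Let $G$ be the interior of $\{x:x\prec_\xi\xi\}$. Applying (8) with $\rho$ in place of $r$, we obtain
$$q(x)\ge\ell(\delta)(2\rho)^{-1-\alpha}|x-\xi|-C_0u(x)^{-\gamma}\qquad(x\in G). \tag{15}$$
In particular, $-\Delta u\ge-C_0A^{1-\gamma}$ in $G$. Hence
$$\tilde u=u+C_0A^{1-\gamma}\big(\rho^2-|x-\xi|^2\big)$$
is positive and superharmonic in $G$.

Put $p_t=\xi-t\xi/\rho$, $T=\sigma\rho/2$ and $\nu=\sigma/20$. Then $B(p_t,10\nu t)\subset G$ for $0<t\le T$. Let $I(t)=\inf_{B(p_t,\nu t)}\tilde u$. If $t\le t'\le\min\{(1+\nu)t,T\}$ and $x\in B(p_{t'},\nu t')$, then
$$B(p_t,\nu t)\subset B(x,4\nu t)\subset G.$$
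The mean value inequality gives $I(t')\ge4^{-N}I(t)$. By (B2), $I(1)\ge e^{-2H}A$. Iterating $O(\log\rho)$ times gives $I(T)\ge cA\rho^{-n}$, with $n=n(N,\theta)$.

On $B(p_T,\nu T)$, (15) gives $q\ge c\rho^{-\alpha}-C_0u^{-\gamma}$, while (B1) gives $\inf q\le C\rho^{-2}$. For large $\rho$, it follows that $\inf u\le C\rho^{\alpha/\gamma}$ on this ball. Therefore
$$cA\rho^{-n}\le I(T)\le C\rho^{\alpha/\gamma}+C_0\rho^2A^{1-\gamma}.$$
Since $\gamma>0$, this bounds $A$ by a constant times a fixed power of $\rho$.

In all cases, $A\le Cr^{n'}$ for a fixed $n'$. Together with (14), this bounds $r$ and proves Proposition 6. ∎

## 8. Proof of Theorem 3

**Lemma 7.** *Let $h$ be bounded and continuous, and suppose $f(x,s)\ge h(s)$ for $|x|\ge R$ and $s\ge0$. If $\mu<m(h)$, all solutions of (1) with $\lambda\le\mu$ satisfy $\|u\|_\infty\le M$, where $M$ depends only on $N,K,R,h,\mu$.*

*Proof.* We slide a compactly supported comparison function to infinity. Choose $\nu\in(\mu,m(h))$. The $C^1$ function $G(s)=2\int_0^s(h(t)-\nu)t\,dt$ takes a positive value. By Sard's theorem it attains a positive regular value $y$. Let $s_0$ be the first point with $G(s_0)=y$. Then $G'(s_0)>0$.

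The formula $\int_{p(t)}^{s_0}(y-G(s))^{-1/2}ds=t$ defines a decreasing $C^2$ function on a finite interval $[0,T]$, with
$$p(0)=s_0,\qquad p'(0)=0,\qquad p(T)=0,\qquad p''=(\nu-h(p))p.$$
Extend $p$ by $s_0$ for $t<0$. Since $h(s_0)>\nu$, the extension is $C^{1,1}$ and satisfies $p''\ge(\nu-h(p))p$ almost everywhere.

Choose $\rho>0$ with $(N-1)H/\rho<\nu-\mu$. On $\overline B_{\rho+T}$, the function $\psi(x)=p(|x|-\rho)$ satisfies
$$\Delta\psi\ge(\nu-h(\psi))\psi-\frac{N-1}\rho|\nabla\psi|.$$

No translate of $\psi$ with domain in $\{|x|\ge R\}$ can touch $u$ from below. Indeed, a contact point would be interior. At that point $\psi=u$ and $|\nabla\psi|=|\nabla u|\le Hu$. Since $\Delta u\le(\mu-h(u))u$, continuity would give $\Delta(\psi-u)>0$ almost everywhere nearby. This contradicts the strong maximum principle.

Now suppose $u(x_1)>s_0e^{H(R+2\rho+2T)}$. Choose $z$ with $|z|\ge R+\rho+T$ and $|z-x_1|\le R+\rho+T$. By (B2), $u>s_0\ge\psi(\cdot-z)$ on $\overline B(z,\rho+T)$. Since contact is impossible, $u>\psi(\cdot-tz)$ on $\overline B(tz,\rho+T)$ for every $t\ge1$. Thus $u(tz)>s_0$ for all $t\ge1$, contradicting decay. ∎

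**Proof of (a).** Every majorant is at least $h$, and $h+\varepsilon$ is a majorant for each $\varepsilon>0$. Also $E_{\rm ess}(\sup_sf)=\sup h\ge m(h)$. Hence $\Lambda=m(h)$. Lemma 7, applied to $h-\varepsilon$ with $\varepsilon$ small, gives the bound. Theorem 2 gives bifurcation when $\lambda_\infty>m(h)$. ∎

**Proof of (b).** Let $h(s)=s^2/(1+s^2)$, so that $m(h)=1$. Fix $0\le W\in C_c^\infty$ with $E(W)>0$, and put $K=1+\max W$. Let $M$ be the constant of Lemma 7 for these data, with $R=1$ and $\mu=1-\varepsilon$. With $a(t)=2+\tanh t$, define
$$f(x,s)=h\big(a(x_1)s\big)+W(x)\,\chi(|s|-M).$$
Then $h(s)\le f(x,s)\le f_\infty(x)=1+W(x)$ and $f_0=0$. Both limits are uniform in $x$, and $\partial_sf$ and $\partial_s^2f$ are bounded. Also $\lambda_\infty=1+E(W)>1=\lambda_*$. So (f1)–(f6) hold, and (F) is immediate from the formula.

Suppose (1) has a solution with $\lambda\le1-\varepsilon$. Lemma 7 gives $u\le M$, so
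$$\Delta u+h\big(a(x_1)u\big)u=\lambda u.$$
Multiply by $\partial_1u\in H^1$ and integrate. The linear terms vanish, and we obtain
$$\int_{\mathbb R^N}\int_0^{u(x)}a'(x_1)\,h'\big(a(x_1)t\big)\,t^2\,dt\,dx=0.$$
The integrand is positive, which is a contradiction. ∎
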